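\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Dn}{\Delta^{(n)}}

\title{$q$-Bernoulli--Carlitz numbers and block Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapoton and Zeng factored Hankel determinants of Carlitz's $q$-Bernoulli numbers, by proving a $q$-analogue of a theorem of Fulmek and Krattenthaler. We show that their general theorem is the case $r=1$, $t=0$ of a product formula for Hankel determinants with any number $r$ of blocks, on a $q$-quadratic lattice with a free parameter $t$. In particular, every shift $D$ gives a factorisation into cyclotomic polynomials once $r\geq D-1$. We also obtain the associated multiple orthogonal polynomials, a formula for the remaining shifts, and continued fractions.
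\end{abstract}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Le théorème général de Chapoton et Zeng sur les déterminants de Hankel des nombres de $q$-Bernoulli est le cas $r=1$, $t=0$ d'une formule produit pour des déterminants à $r$ blocs, dépendant d'un paramètre libre $t$. Tout décalage $D$ donne ainsi une factorisation cyclotomique dès que $r\geq D-1$.
\end{abstract}

\section*{Introduction}

The Bernoulli numbers $B_m$ are the moments of a family of orthogonal polynomials, a fact that goes back to continued fractions of Stieltjes \cite{St}. This explains why their Hankel determinants $\det(B_{i+p+D})$ are products of factorials for the shifts $D=0,1,2$; see \cite{AC}. Fulmek and Krattenthaler \cite{FK} placed these three evaluations in a family with four integer parameters.

Chapoton and Zeng \cite{CZ} carried this theory over to the $q$-Bernoulli numbers $\beta_m$ of Carlitz \cite{Car}. Their most general result \cite[Theorems 6.1 and 6.2]{CZ} is a $q$-analogue of the Fulmek--Krattenthaler theorem, based on big $q$-Jacobi polynomials. It covers the shifts $0,1,2$. They also found an isolated formula for the shift $3$, and observed that cyclotomic factorisations stop there, because of the roots of $\beta_D$ for $D\geq4$.

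Chern and Jiu \cite{CJ} have since treated the $q$-Euler numbers in the same way, and $q$-binomial transforms are studied in \cite{CJLW,CJZ}. For $q=1$, Dilcher and Jiu \cite{DJ,DJ2} factored the determinants of the polynomials $B_{2m+1}(s/2)$ and of several shifted sequences, and Chapoton \cite{Cha} related the Ramanujan--Bernoulli numbers to Racah polynomials. Each of these evaluations concerns a single sequence of moments.

The aim of this article is to extend the general theorem of Chapoton and Zeng in two directions at once. We replace one sequence of moments by $r$ sequences, attached to $r+1$ arbitrary points. We also replace the variable $x$ by a $q$-quadratic variable depending on a parameter $t$. The resulting block Hankel determinant is still an explicit product (Theorem \ref{main}). As an example, let $\beta_{m,j}$ be the coefficient of $z^j$ in the $q$-Bernoulli polynomial $\beta_m(z)$, so that $\beta_{m,0}=\beta_m$. For $0\leq D\leq r+1$ we obtain
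\[
\det\bigl(\beta_{i+p+D,\,j}\bigr)
=\pm\, r!^{\,n}\,[n]!^{(r+1)D}\prod_{i=0}^{n-1}
q^{\binom{ri+D}{2}}\frac{[i]!^{\,r^2+3r+1}}{[rn+D+i]!},
\]
where the rows are indexed by $0\le j<r$, $0\le i<n$ and the columns by $0\leq p<rn$. The ordinary determinants do not factor in this way for large $D$, but the factorisation returns when enough blocks are used.

Section \ref{notation} fixes the notation. Section \ref{ortho} constructs the multiple orthogonal polynomials. The product formula is proved in Section \ref{blocks}, by computing one Vandermonde determinant in two ways. Section \ref{shifts} deals with the shifts $D>r+1$. It shows that the determinants never vanish identically, and it extends the formula of \cite{CZ} for the shift $3$. Section \ref{fractions} gives continued fractions for $r=1$.

One may let $q$ tend to $1$ in the product formula. For $r=1$ this gives the theorems of Fulmek--Krattenthaler and of Dilcher--Jiu, according to the choice of $t$. For $r\geq2$ and general $n$, we do not know of an earlier evaluation even at $q=1$.

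Several ingredients have precedents. The Rodrigues formula of Section \ref{ortho} is modelled on those of the Askey--Wilson polynomials \cite{AW}, which it gives for $r=1$, and of the Jacobi--Angelesco polynomials \cite{VC}. Other multiple Askey--Wilson polynomials are constructed in \cite{NV}. The work closest to our case $r\geq2$ is that of Kawashima and Poëls \cite{KP} (see also \cite{KP2}). For $q=1$, they use a difference Rodrigues formula to construct Padé approximants of polygamma functions. They prove that a determinant formed from these approximants is non-zero, without evaluating it. For $n=1$, our determinant is of Dixon--Anderson type; see \cite{IF,AI} for such evaluations. None of these results is needed in the proofs.

\section{Notation}\label{notation}

Fix $r\geq1$. Let $\cA=\QQ(q)[t,u_0^{\pm1},\dots,u_r^{\pm1}]$, and let $K$ be its field of fractions. We write $[m]=(q^m-1)/(q-1)$ and $[m]!=[1][2]\cdots[m]$. Throughout, the variables are tied by
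\[
y=1+(q-1)x,\qquad u=1+(q-1)z,\qquad u_j=1+(q-1)z_j .
\]
The divided difference of $F$ at $x_0,\dots,x_n$ is
\begin{equation}\label{dd}
F[x_0,\dots,x_n]=\sum_{k=0}^n\frac{F(x_k)}{\prod_{m\neq k}(x_k-x_m)} .
\end{equation}

Define a linear form $\Psi$, on Laurent polynomials in $y$ with no term in $y^{-1}$, by
\[
\Psi(y^{k-1})=k/[k]\qquad(k\neq0),
\]
and put $\Psi_z(g)=\Psi(g(uy))$. The $q$-Bernoulli--Carlitz numbers and polynomials, normalised as in \cite{CZ}, are
\[
\beta_m=\Psi(x^m),\qquad
\beta_m(z)=\Psi_z(x^m)=\Psi\bigl((x+zy)^m\bigr)=\sum_j\beta_{m,j}z^j .
\]
Thus $\beta_{m,j}=\binom mj\sum_{e}\binom je(q-1)^e\beta_{m-j+e}$, which equals $\binom mjB_{m-j}$ at $q=1$.

For $\nu\geq0$, put
\[
\lambda_\nu(y)=\frac{(y-1)(1-q^\nu t/y)}{q-1},\qquad
\lambda=\lambda_0,\qquad \lambda'=\frac{d\lambda}{dx}=1-\frac{t}{y^2}.
\]
At $t=0$, every $\lambda_\nu$ equals $x$, and $\lambda'=1$. A Laurent polynomial in $y$ is a polynomial in $\lambda_\nu$ exactly when it is invariant under $y\mapsto q^\nu t/y$. We shall often use
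\begin{equation}\label{diff}
\lambda_\nu(v)-\lambda_\nu(w)=\frac{v-w}{q-1}\Bigl(1-\frac{q^\nu t}{vw}\Bigr).
\end{equation}

The substitution $y\mapsto q^\nu t/y$ exchanges $\lambda_{\nu+1}(y)$ and $\lambda_{\nu+1}(qy)$. Hence there is an operator $\Delta_\nu$ on $K[X]$, the Askey--Wilson operator, such that
\[
(\Delta_\nu F)(\lambda_\nu(y))=F[\lambda_{\nu+1}(y),\lambda_{\nu+1}(qy)]
=\frac{F(\lambda_{\nu+1}(qy))-F(\lambda_{\nu+1}(y))}{y-q^\nu t/y}.
\]
It preserves $\cA[X]$. Letting $y\to\infty$ shows that $\Delta_\nu X^k$ has leading term $[k]X^{k-1}$. So every $f\in K[X]$ has a \emph{primitive}, that is, a polynomial $G$ with $\Delta_0G=f$, and $G$ is unique up to a constant. We write $\widetilde G(z)=G(\lambda_1(u))$.

\begin{lemma}\label{deriv}
If $G$ is a primitive of $f$, then $\widetilde G'(z)=\Psi_z\bigl(\lambda' f(\lambda)\bigr)$.
\end{lemma}
\begin{proof}
With $g(y)=G(\lambda_1(y))$, we have $\lambda'f(\lambda)=(g(qy)-g(y))/y$. A monomial $y^k$ of $g$ with $k\ne0$ contributes $\Psi_z((q^k-1)y^{k-1})=k(q-1)u^{k-1}$, which is the derivative of $u^k$ with respect to $z$. The constant term contributes nothing to either side.
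\end{proof}

Our $r$ linear forms are
\[
\Lambda_j(f)=\widetilde G[z_0,\dots,z_j]\qquad(1\leq j\leq r),
\]
where $G$ is a primitive of $f$. They map $\cA[X]$ to $\cA$. Identities proved for indeterminate $t$ and $z_j$ therefore remain true when $t=0$, or when some of the $z_j$ coincide. By Lemma \ref{deriv},
\begin{equation}\label{special}
\begin{aligned}
\Lambda_1(X^m)&=\frac1{z_1-z_0}\int_{z_0}^{z_1}\beta_m(z)\,dz&&\text{if } t=0,\\
\Lambda_1(f)&=\Psi\bigl(\lambda'f(\lambda)\bigr)&&\text{if } z_0=z_1=0,\\
\Lambda_j(X^m)&=\beta_{m,j-1}/j&&\text{if } t=0\text{ and } z_0=\dots=z_r=0.
\end{aligned}
\end{equation}

\section{Orthogonal polynomials and moments}\label{ortho}

\subsection{Iterated differences}

Let $n\geq1$. Put $\Dn=\Delta_0\Delta_1\cdots\Delta_{n-1}$ and $\omega_m(y)=\lambda_n(q^my)$. By \eqref{diff},
\begin{equation}\label{ends}
\omega_n(y)-\omega_0(y)=[n]\,(y-t/y).
\end{equation}
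The first lemma is a form of a known formula; see \cite{Coo}.

\begin{lemma}\label{iterate}
For $F\in K[X]$, one has $(\Dn F)(\lambda(y))=[n]!\,F[\omega_0(y),\dots,\omega_n(y)]$.
\end{lemma}
\begin{proof}
For $n=1$ this is the definition. By induction, with $qt$ in place of $t$,
\[
(\Delta_1\cdots\Delta_{n-1}F)(\lambda_1(y))=[n-1]!\,F[\omega_0(y),\dots,\omega_{n-1}(y)].
\]
Apply $\Delta_0$, and use $\omega_m(qy)=\omega_{m+1}(y)$, the recurrence for divided differences, and \eqref{ends}.
\end{proof}

Let $R_yF$ be the remainder of $F$ modulo $\prod_{m=0}^{n-1}(X-\omega_m(y))$. It is the polynomial of degree less than $n$ that interpolates $F$ at these $n$ points. The next lemma performs $n$ summations by parts at once. It rests on the classical Aitken--Neville relation between consecutive interpolation polynomials.

\begin{lemma}\label{parts}
There are polynomials $e_0,\dots,e_{n-1}$, where $e_i$ has degree $i$ and leading coefficient
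\[
\gamma_i=\frac{q^{\binom{i+1}2}}{[i]!\,[n-1-i]!},
\]
with the following property. For every $F\in K[X]$,
\[
R_yF=\sum_{i=0}^{n-1}(-1)^iG_i(\lambda_1(y))\,X^{n-1-i},
\]
where $G_i$ is a primitive of $e_i\,\Dn F$.
\end{lemma}
\begin{proof}
The substitution $y\mapsto qt/y$ reverses the list $\omega_0,\dots,\omega_{n-1}$. So the coefficients of $R_yF$, which are Laurent polynomials in $y$, are polynomials in $\lambda_1(y)$. This defines the $G_i$.

Likewise, $y\mapsto t/y$ reverses the list $\omega_1,\dots,\omega_{n-1}$. We can therefore define the $e_i$ by
\[
\prod_{m=1}^{n-1}(X-\omega_m(y))=[n-1]!\sum_{i=0}^{n-1}(-1)^ie_i(\lambda(y))\,X^{n-1-i}.
\]
As $y\to\infty$, the ratio $\omega_m/\lambda$ tends to $q^m$. By the $q$-binomial theorem, the $i$-th elementary symmetric function of $q,\dots,q^{n-1}$ is $[n-1]!\,\gamma_i$. This gives the degree and the leading coefficient of $e_i$.

The polynomial $R_{qy}F-R_yF$ has degree less than $n$ and vanishes at $\omega_1,\dots,\omega_{n-1}$. By \eqref{ends} and Lemma \ref{iterate}, its coefficient of $X^{n-1}$ is
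\[
F[\omega_1,\dots,\omega_n]-F[\omega_0,\dots,\omega_{n-1}]
=\frac{y-t/y}{[n-1]!}\,(\Dn F)(\lambda(y)).
\]
Hence
\[
R_{qy}F-R_yF=(y-t/y)\,(\Dn F)(\lambda)\sum_{i=0}^{n-1}(-1)^ie_i(\lambda)X^{n-1-i}.
\]
Comparing coefficients gives $\Delta_0G_i=e_i\Dn F$.
\end{proof}

\subsection{Multiple orthogonal polynomials}

Choose integers $a_j,c_j\geq0$ for $0\leq j\leq r$. Put $\ell_j=a_j+c_j$ and $N=\ell_0+\dots+\ell_r$. For $n\geq0$, define
\[
\Omega_n=\prod_{j=0}^r\ \prod_{m=-a_j}^{c_j+n-1}\bigl(X-\lambda_n(q^mu_j)\bigr),
\qquad W=\Omega_0 .
\]
The weight $W$ has degree $N$. We denote its roots by $\xi_{j,m}=\lambda(q^mu_j)$, and the roots of $\Omega_n$ by $\omega_{j,m}=\lambda_n(q^mu_j)$.

\begin{theorem}\label{rodrigues}
For $n\geq1$ and $l\geq0$, the quotient
\[
P_{n,l}=\frac{[N+rn+l]!}{[N+(r+1)n+l]!}\cdot\frac{\Dn(X^l\Omega_n)}{W}
\]
is a monic polynomial of degree $rn+l$ in $\cA[X]$, and
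\[
\Lambda_j(WX^iP_{n,l})=0\qquad(1\leq j\leq r,\ 0\leq i<n).
\]
\end{theorem}
\begin{proof}
Let $F=X^l\Omega_n$. For $-a_j\leq m<c_j$, Lemma \ref{iterate} expresses $(\Dn F)(\xi_{j,m})$ in terms of the values of $F$ at $\omega_{j,m},\dots,\omega_{j,m+n}$. These values are zero. Since the $\xi_{j,m}$ are distinct, $W$ divides $\Dn F$, and the quotient lies in $\cA[X]$ because $W$ is monic. The degree and the leading coefficient follow from those of $\Delta_\nu X^k$.

Next, $R_{u_j}F=0$ for every $j$, because $F$ vanishes at $\omega_{j,0},\dots,\omega_{j,n-1}$. By Lemma \ref{parts}, the polynomial $e_i\Dn F$ has a primitive $G_i$ with $\widetilde G_i(z_j)=0$ for $0\le j\le r$. So $\Lambda_j(e_i\Dn F)=0$. The $e_i$ span the polynomials of degree less than $n$, which ends the proof.
\end{proof}

We write $P_n=P_{n,0}$ and $P_0=1$. Theorem \ref{main} below shows that $P_n$ is the only monic polynomial of degree $rn$ satisfying these orthogonality relations. For $r=1$, $t=0$ and $z_0=z_1=0$, the $P_n$ are thus the monic forms of the polynomials of \cite[Theorem 6.1]{CZ}.

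\section{Block Hankel determinants}\label{blocks}

For $V\in K[X]$, let
\[
H_n(V)=\det\bigl(\Lambda_j(VX^{i+p})\bigr),\qquad H_0(V)=1 .
\]
The rows are indexed by the pairs $(j,i)$ with $1\leq j\leq r$ and $0\leq i<n$, in lexicographic order. The columns are indexed by $0\leq p<rn$. The matrix is thus a stack of $r$ Hankel blocks of size $n\times rn$.

For $j\neq k$, put $A_{jk}(m)=\prod_{d=1}^m([d]+q^dz_k-z_j)$ and
\begin{multline*}
E_{jk}(i)=q^{(c_j+i)(c_k+i)-\binom{a_j+1}2-\binom{a_k+1}2}\,
A_{jk}(a_j+c_k+i)\,A_{kj}(a_k+c_j+i)\\
\times\prod_{e=1-c_j-c_k-i}^{a_j+a_k+i+1}\Bigl(1-\frac{q^et}{u_ju_k}\Bigr).
\end{multline*}

\begin{theorem}\label{main}
For all $r\geq1$, $n\geq0$ and $a_j,c_j\geq0$,
\[
H_n(W)=\varepsilon\prod_{i=0}^{n-1}\Biggl(
\frac{q^{-r\binom{i+1}2}\,[i]!^{\,r}}{[N+rn+i]!}
\prod_{j=0}^r[\ell_j+i]!\prod_{0\leq j<k\leq r}E_{jk}(i)\Biggr),
\]
where $\varepsilon=(-1)^{rn(c_0+\dots+c_r)+\binom{r+1}2\binom n2}$.
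\end{theorem}

\begin{proof}
Assume $n\geq1$. Let $M=N+(r+1)n$ and $v_j=q^{-a_j}u_j$. We consider $M$ linear forms on the polynomials $F$ of degree less than $M$. For $j=0,\dots,r$ in turn, we list
\begin{itemize}
\item the $n$ coefficients of $R_{v_j}F$, by increasing degree; call this group $I_j$;
\item the $\ell_j$ values $(\Dn F)(\xi_{j,m})$, for $m=-a_j,\dots,c_j-1$; call this group $Z_j$.
\end{itemize}
Let $\Theta$ be the determinant of these forms (the rows) on the basis $1,X,\dots,X^{M-1}$ (the columns). For $\nu\geq0$, put
\[
\Pi_\nu=\prod_{j<k}\ \prod_{m=-a_j}^{c_j+\nu-1}\ \prod_{m'=-a_k}^{c_k+\nu-1}
\bigl(\lambda_\nu(q^{m'}u_k)-\lambda_\nu(q^mu_j)\bigr).
\]

\medskip\noindent\emph{First evaluation of $\Theta$.}
The forms in $I_j$ and $Z_j$ depend only on the $\ell_j+n$ values $F(\omega_{j,m})$, for $-a_j\leq m<c_j+n$. The matrix expressing them in terms of these values is block lower triangular. Its first block is the inverse of the Vandermonde matrix of the first $n$ nodes. By Lemma \ref{iterate} and \eqref{dd}, its other diagonal entries are
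\[
[n]!\Big/\prod_{p=m}^{m+n-1}(\omega_{j,m+n}-\omega_{j,p})\qquad(-a_j\leq m<c_j).
\]
So its determinant is $[n]!^{\ell_j}$ divided by the product of all $\omega_{j,m'}-\omega_{j,m}$ with $0<m'-m\leq n$. Multiplying by the Vandermonde determinant of all $M$ nodes, we get
\begin{equation}\label{first}
\Theta=[n]!^{N}\,\Pi_n\prod_{j=0}^r\ \prod_{-a_j\leq m<m'<c_j}(\omega_{j,m'+n}-\omega_{j,m}).
\end{equation}

\medskip\noindent\emph{Second evaluation of $\Theta$.}
Choose polynomials $F_0,\dots,F_{N+rn-1}$ with
\[
\Dn F_p=X^p\quad(0\leq p<N),\qquad \Dn F_{N+p}=WX^p\quad(0\leq p<rn).
\]
Each $F_p$ has degree $n+p$ and leading coefficient $[p]!/[n+p]!$. We use the basis $1,\dots,X^{n-1},F_0,\dots,F_{N+rn-1}$.

Move the groups of rows $I_1,\dots,I_r$ to the end, keeping their order. The group $I_j$ passes $Z_j,\dots,Z_r$, so the total sign is $(-1)^{n\sum_j j\ell_j}$. Then subtract $I_0$ from each of $I_1,\dots,I_r$. The matrix becomes
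\[
\begin{pmatrix}\mathrm{Id}_n&*&*\\0&Y&0\\0&*&B\end{pmatrix},
\]
where $Y$ is the Vandermonde matrix of the roots of $W$. Thus
\[
\det Y=\Pi_0\prod_{j=0}^r\ \prod_{-a_j\leq m<m'<c_j}(\xi_{j,m'}-\xi_{j,m}).
\]

By Lemma \ref{parts}, the entry of $B$ in column $p$, in the row of $I_j$ belonging to $X^{n-1-i}$, is
\[
(-1)^i\bigl(G(\lambda_1(v_j))-G(\lambda_1(v_0))\bigr),
\]
where $G$ is a primitive of $e_iWX^p$. Since $\Delta_0G$ vanishes at each $\xi_{j,m}$, the value $G(\lambda_1(q^mu_j))$ does not depend on $m$ for $-a_j\leq m\leq c_j$. The entry is therefore $(-1)^i(\widetilde G(z_j)-\widetilde G(z_0))$. By Newton's interpolation formula,
\[
\widetilde G(z_j)-\widetilde G(z_0)=\sum_{k=1}^j(z_j-z_0)\cdots(z_j-z_{k-1})\,\Lambda_k(e_iWX^p).
\]
Reversing the $n$ rows of each group cancels the signs $(-1)^i$. Triangular row operations then give
\[
\det B=\prod_{i=0}^{n-1}\gamma_i^{\,r}\ \prod_{j<k}(z_k-z_j)^n\cdot H_n(W).
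\]
Comparing with \eqref{first}, we obtain
\begin{equation}\label{compare}
H_n(W)=(-1)^{n\sum_j j\ell_j}\prod_{p=0}^{N+rn-1}\frac{[p]!}{[n+p]!}\
\prod_{i=0}^{n-1}\gamma_i^{-r}\ \prod_{j=0}^rS_j\cdot
\frac{\Pi_n}{\Pi_0\prod_{j<k}(z_k-z_j)^n},
\end{equation}
where
\[
S_j=[n]!^{\ell_j}\prod_{-a_j\leq m<m'<c_j}\frac{\omega_{j,m'+n}-\omega_{j,m}}{\xi_{j,m'}-\xi_{j,m}} .
\]

\medskip\noindent\emph{Simplification.}
By \eqref{diff}, the quotient indexed by $m$ and $m'=m+d$ in $S_j$ equals $[n+d]/[d]$. Hence
\begin{equation}\label{S}
S_j=[n]!^{\ell_j}\prod_{d=1}^{\ell_j-1}\Bigl(\frac{[n+d]}{[d]}\Bigr)^{\ell_j-d}
=\prod_{p=0}^{\ell_j-1}\frac{[n+p]!}{[p]!}=\prod_{i=0}^{n-1}\frac{[\ell_j+i]!}{[i]!}.
\end{equation}
We also have
\begin{equation}\label{easy}
\prod_{p=0}^{N+rn-1}\frac{[p]!}{[n+p]!}=\prod_{i=0}^{n-1}\frac{[i]!}{[N+rn+i]!},
\qquad
\prod_{i=0}^{n-1}\gamma_i^{-1}=\prod_{i=0}^{n-1}q^{-\binom{i+1}2}[i]!^{2}.
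\end{equation}

It remains to compute $\Pi_{i+1}/\Pi_i$. Fix $j<k$. By \eqref{diff}, each factor of $\Pi_\nu$ splits as
\[
\frac{q^{m'}u_k-q^mu_j}{q-1}\cdot\Bigl(1-\frac{q^{\nu-m-m'}t}{u_ju_k}\Bigr).
\]

Consider the left-hand factors. In passing from $\nu=i$ to $\nu=i+1$, the new pairs $(m,m')$ are those with $m=c_j+i$ or $m'=c_k+i$. On these pairs, $d=m'-m$ takes each value from $-(a_k+c_j+i)$ to $a_j+c_k+i$ exactly once. The factor equals
\[
q^m([d]+q^dz_k-z_j)\ \text{ if } d\geq0,\qquad
-q^{m'}([-d]+q^{-d}z_j-z_k)\ \text{ if } d<0 .
\]
The total exponent of $q$ in the prefactors $q^m$ and $q^{m'}$ is
\begin{align*}
&(c_j+i)(\ell_k+i+1)+\sum_{m=-a_j}^{c_j+i-1}m-\binom{a_k+c_j+i+1}2\\
&\qquad=(c_j+i)(c_k+i)-\binom{a_j+1}2-\binom{a_k+1}2 .
\end{align*}

Now consider the right-hand factors. For $\nu=i$, the exponent of $q$ is the sum of $-m\in\{1-c_j-i,\dots,a_j\}$ and $\nu-m'\in\{1-c_k,\dots,a_k+i\}$. Passing to $\nu=i+1$ extends the first range by one step downwards and the second by one step upwards. The new sums are the integers from $1-c_j-c_k-i$ to $a_j+a_k+i+1$, each occurring once. Altogether,
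\begin{equation}\label{hook}
\frac{\Pi_{i+1}}{\Pi_i}=\prod_{j<k}(-1)^{a_k+c_j+i}\,(z_k-z_j)\,E_{jk}(i).
\end{equation}

Substitute \eqref{S}, \eqref{easy} and \eqref{hook} into \eqref{compare}. The exponent of $[i]!$ is $1+2r-(r+1)=r$. The exponent of $-1$ is
\[
n\sum_{k=0}^r\bigl(k\ell_k+ka_k+(r-k)c_k\bigr)+\binom{r+1}2\binom n2,
\]
and the sum over $k$ is congruent to $r\sum_kc_k$ modulo $2$. This proves the theorem.
\end{proof}

We now specialise. Let $d_n^{(r)}(D)=\det(\beta_{i+p+D,\,j})$, with rows $(j,i)$ for $0\leq j<r$ and $0\leq i<n$, in lexicographic order, and columns $0\leq p<rn$. Then $d_n^{(1)}(D)$ is the ordinary Hankel determinant of the $\beta_m$ with shift $D$.

\begin{corollary}\label{shiftD}
For $0\leq D\leq r+1$,
\[
d_n^{(r)}(D)=(-1)^{rnD+\binom{r+1}2\binom n2}\,r!^{\,n}\,[n]!^{(r+1)D}
\prod_{i=0}^{n-1}q^{\binom{ri+D}2}\frac{[i]!^{\,r^2+3r+1}}{[rn+D+i]!}.
\]
\end{corollary}
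\begin{proof}
Take $t=0$ and all $z_j$ and $a_j$ equal to $0$. Let $D$ of the $c_j$ be $1$ and the others $0$. Then $W=X^D$, and $d_n^{(r)}(D)=r!^{\,n}H_n(W)$ by \eqref{special}. Here $A_{jk}(m)=[m]!$, so the factorials $[\ell_j+i]!$ and the $A_{jk}$ together give
\[
\prod_{k=0}^r[c_k+i]!^{\,r+1}=[i]!^{(r+1)^2}[i+1]^{(r+1)D}.
\]
The exponent of $q$ in the $i$-th factor is $\binom D2+rDi+\binom{r+1}2i^2-r\binom{i+1}2=\binom{ri+D}2$.
\end{proof}

For instance, $r=2$, $n=1$ and $D=3$ give $4\beta_3^2+(q-1)\beta_3\beta_4-3\beta_2\beta_4=2q^3/[5]!$, although $\beta_4$ has roots off the unit circle. At $q=1$, the corollary evaluates the determinant with entries $\binom{i+p+D}{j}B_{i+p+D-j}$.

\begin{corollary}\label{rankone}
Let $r=1$ and $z_0=z_1=0$. Then
\begin{multline*}
\det_{0\leq i,p<n}\Psi\bigl(\lambda'\lambda^{i+p}\,W(\lambda)\bigr)
=(-1)^{n(c_0+c_1)+\binom n2}\,
q^{\binom n3+(c_0+c_1)\binom n2+n\left(c_0c_1-\binom{a_0+1}2-\binom{a_1+1}2\right)}\\
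\times\prod_{i=0}^{n-1}\Biggl(\frac{[i]!}{[N+n+i]!}\prod_{j,k\in\{0,1\}}[a_j+c_k+i]!
\prod_{e=1-c_0-c_1-i}^{a_0+a_1+i+1}(1-q^et)\Biggr).
\end{multline*}
\end{corollary}
\begin{proof}
This is Theorem \ref{main} together with the second line of \eqref{special}.
\end{proof}

At $t=0$ this is \cite[Theorem 6.2]{CZ}. The parameters there are $(a,b,c,d)=(a_0+1,a_1+1,c_0,c_1)$, and the weight is $(-1)^{c+d}q^{\binom a2+\binom b2}W$. The determinant of integrals of $\beta_m(z)$ in \cite[Theorem 4.2]{CZ} is the case $r=1$, $t=0$, $z_0=0$, $W=1$ of Theorem \ref{main}.

The parameter $t$ gives access to a second classical limit. Let $\mathcal B$ be the linear form $w^m\mapsto B_m$, and put $q=e^h$ and $t=e^{-sh}$. Checking on monomials shows that $\Psi(g)=\frac{e^h-1}{h}\,\mathcal B\bigl(e^{hw}g(e^{hw})\bigr)$, as series in $h$. Hence
\[
\Psi(\lambda'\lambda^m)=h^{m+1}\mathcal B\bigl((2w+s)\,w^m(w+s)^m\bigr)+O(h^{m+2}).
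\]
The leading coefficients form a binomial transform of the sequence $2B_{2m+1}(s/2)$, and such transforms preserve Hankel determinants. So the case $W=1$ of Corollary \ref{rankone} is a $q$-analogue of the formula of Dilcher and Jiu \cite[Theorem 1.1]{DJ},
\[
\det_{0\leq i,p<n}B_{2i+2p+1}(s/2)=(-1)^{\binom n2}\prod_{i=0}^{n-1}\Biggl(\frac{i!^5}{2\,(n+i)!}\prod_{e=1-i}^{i+1}(s-e)\Biggr).
\]

\section{Other shifts}\label{shifts}

An arbitrary extra factor in the weight is handled by Christoffel's argument. The case $r=1$ is classical, see \cite{Kr}; another approach to shifted determinants is given in \cite{HY}.

\begin{theorem}\label{christoffel}
Let $n\geq1$, and let $U$ be a monic polynomial of degree $s$. Let $C_{p,l}$ be the coefficient of $X^p$ in the remainder of $P_{n,l}$ modulo $U$. Then
\[
H_n(UW)=(-1)^{rns}\,H_n(W)\det_{0\leq p,l<s}C_{p,l}.
\]
\end{theorem}
\begin{proof}
On polynomials $f$ of degree less than $rn+s$, consider the $rn$ forms $\Lambda_j(WX^if)$, followed by the $s$ coefficients of $f$ modulo $U$. On the basis $1,\dots,X^{rn-1},P_{n,0},\dots,P_{n,s-1}$, their determinant is $H_n(W)\det C$, by Theorem \ref{rodrigues}. On the basis $1,\dots,X^{s-1},U,\dots,UX^{rn-1}$, it is $(-1)^{rns}H_n(UW)$. Both bases are unitriangular with respect to the monomials, so the two values agree.
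\end{proof}

In the rest of this section we take $z_j=0$, $a_j=0$ and $c_j=1$ for all $j$. Then
\[
W=X^{r+1},\qquad \Omega_n=\pi^{r+1},\qquad\text{where }\ \pi=\prod_{m=0}^n\bigl(X-\lambda_n(q^m)\bigr).
\]
With $t=0$ and $U=X^{D-r-1}$, the theorem expresses $d_n^{(r)}(D)$ for every $D>r+1$ through a determinant whose size does not depend on $n$.

\begin{corollary}\label{nonzero}
For $D\geq r+1$, the quotient $d_n^{(r)}(D)/d_n^{(r)}(r+1)$ is regular at $q=0$, with value $1$. In particular, $d_n^{(r)}(D)\neq0$ for all $r$, $n$ and $D$.
\end{corollary}
\begin{proof}
At $t=0$ we have $\Delta_\nu F=F[X,1+qX]$. All the ingredients of $P_{n,l}$ are then regular at $q=0$. There $[m]=1$ for $m\geq1$, so $\Omega_n$ becomes $X^{r+1}(X-1)^{(r+1)n}$, and $\Delta_\nu$ acts on multiples of $X-1$ as division by $X-1$. Hence $P_{n,l}$ becomes $X^l(X-1)^{rn}$. For $U=X^s$, the matrix $C$ becomes triangular with diagonal entries $(-1)^{rn}$. This proves the first claim, and the second follows from it and Corollary \ref{shiftD}.
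\end{proof}

The first shift beyond the product range is given by a single sum. Put
\[
\tau_k=(-1)^{n-k}q^{kn-\binom k2}[k]!\,[n-k]!\prod_{e=1}^{n-k}(1-q^et)\prod_{e=1}^{k}(1-q^{-e}t)
\]
and
\[
\theta_n=\frac1{1-t}\Biggl(\prod_{e=1}^{n+1}(q^e-t)+(-1)^n\prod_{e=1}^{n+1}(1-q^et)\Biggr).
\]

\begin{theorem}\label{next}
One has $H_n(X^{r+2})=(-1)^{rn}P_n(0)\,H_n(X^{r+1})$, where
\begin{equation}\label{sum}
P_n(0)=\frac{[n]!\,[rn+r+1]!}{[(r+1)(n+1)]!}\sum_{k=0}^n\frac{q^k-q^{n-k}t}{1-t}\,\tau_k^{\,r}.
\end{equation}
For $r=1$, this reduces to
\begin{equation}\label{closed}
P_n(0)=\frac{[n]!\,[n+1]!^2}{[2n+2]!}\,\theta_n .
\end{equation}
\end{theorem}
\begin{proof}
The case $n=0$ is immediate, so let $n\geq1$. The first assertion is Theorem \ref{christoffel} with $U=X$. By Lemma \ref{iterate} and \eqref{dd},
\[
P_n(\lambda(y))=\frac{[n]!\,[rn+r+1]!}{[(r+1)(n+1)]!}\sum_{k=0}^n
\frac{\bigl(\pi(\omega_k(y))/\lambda(y)\bigr)^{r+1}}{\prod_{m\neq k}(\omega_k(y)-\omega_m(y))}.
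\]
Let $y\to1$. By \eqref{diff}, the $k$-th denominator tends to
\[
\pi_k=\prod_{m\neq k}([k]-[m])(1-q^{n-k-m}t).
\]
At $y=1$, the derivatives of $\omega_k$ and $\lambda$ with respect to $x$ are $q^k-q^{n-k}t$ and $1-t$. So $\pi(\omega_k(y))/\lambda(y)$ tends to $\pi_k\,(q^k-q^{n-k}t)/(1-t)$. This limit equals $\tau_k$, because
\[
\prod_{m\neq k}([k]-[m])=(-1)^{n-k}q^{\binom k2+k(n-k)}[k]!\,[n-k]!.
\]
Formula \eqref{sum} follows.

For \eqref{closed}, define $T_0,\dots,T_{n+1}$ by
\[
T_k=q^k[n+1-k](1-q^{n+1-k}t)\,\tau_k,\qquad
T_{k+1}=-q^{n+1}[k+1](1-q^{-k-1}t)\,\tau_k
\]
for $0\leq k\leq n$. The two definitions agree where they overlap, as one sees from the ratio $\tau_{k+1}/\tau_k$. We have
\[
T_k-T_{k+1}=[n+2]\,(q^k-q^{n-k}t)\,\tau_k,
\]
so the sum in \eqref{sum} telescopes. Finally, $T_0-T_{n+1}=[n+1]!\,(1-t)\,\theta_n$.
\end{proof}

At $t=0$ we have $\theta_n=q^{\binom{n+2}2}+(-1)^n$, and \eqref{closed} gives the formula of \cite[Theorem 4.2]{CZ} for the shift $3$. This extra cyclotomic case is peculiar to $r=1$: for more blocks, the bound $D\le r+1$ in Corollary \ref{shiftD} is sharp.

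\begin{corollary}
For $r\geq2$, the rational function $d_2^{(r)}(r+2)$ has a non-zero root off the unit circle.
\end{corollary}
\begin{proof}
By Corollary \ref{shiftD} and \eqref{sum}, this function is the product of a constant, a power of $q$, a quotient of $q$-factorials, and
\[
g(q)=(1+q)^r(1+q^{3r+2})+(-1)^rq^{2r+1}.
\]
We have $g(0)=1$. For $r=2$ we have $g(-1)=-1$, so $g$ has a root between $-1$ and $0$.

For $r\geq3$, the function $\varphi\mapsto\log|g(-e^{i\varphi})|$ is $O(\varphi^3)$ near $0$, so its second derivative vanishes at $0$. If all the roots of $g$ had the form $-e^{i\varphi_k}$ with $\varphi_k$ real, that second derivative would be $-\frac14\sum_k\sin^{-2}(\varphi_k/2)$, which is negative.
\end{proof}

\section{Continued fractions}\label{fractions}

In this section $r=1$. We use the following classical fact \cite{St,Wa}. Suppose that the determinants $\delta_n=\det(\mu_{i+p})$ and $\delta'_n=\det(\mu_{i+p+1})$ of size $n$ are all non-zero, with $\delta_0=\delta_0'=1$. Then
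\begin{equation}\label{Sfrac}
\sum_{m\geq0}\mu_mw^m=\cfrac{\mu_0}{1-\cfrac{\alpha_1w}{1-\cfrac{\alpha_2w}{1-\cdots}}}
\end{equation}
with
\[
\alpha_{2n+1}=\frac{\delta'_{n+1}\delta_n}{\delta'_n\delta_{n+1}},\qquad
\alpha_{2n}=\frac{\delta_{n+1}\delta'_{n-1}}{\delta_n\delta'_n}.
\]
By Corollary \ref{nonzero}, the series $\sum_m\beta_{m+D}w^m$ has such an expansion for every $D\geq0$. At $q=1$ this fails for every $D\geq2$, since $B_DB_{D+1}=0$.

Theorem \ref{main} shows that the ratio $h_n=H_{n+1}(W)/H_n(W)$ is
\begin{equation}\label{h}
h_n=(-1)^{c_0+c_1+n}q^{-\binom{n+1}2}\,
\frac{[n]!\,[N+n]!\,[\ell_0+n]!\,[\ell_1+n]!}{[N+2n]!\,[N+2n+1]!}\,E_{01}(n).
\end{equation}

\begin{theorem}\label{cf1}
Let $z_0=0$, $z_1=z$ and $(a_0,c_0,a_1,c_1)=(a,0,b,d)$, so that $N=a+b+d$. The moments $\mu_m=\Lambda_1(WX^m)$ have the expansion \eqref{Sfrac} with
\begin{align*}
\alpha_{2n+1}&=-\frac{[N+n+1]\,[a+n+1]\,([b+n+1]-z)\,(q^{d+n}-t/u)}{[N+2n+1]\,[N+2n+2]},\\
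\alpha_{2n}&=\frac{[n]\,[b+d+n]\,([a+d+n]+q^{a+d+n}z)\,(1-q^{a+b+n+1}t/u)}{[N+2n]\,[N+2n+1]}.
\end{align*}
\end{theorem}
\begin{proof}
Since $\lambda(u_0)=0$, multiplying $W$ by $X$ amounts to changing $c_0$ from $0$ to $1$. Let $h'_n$ be the value of \eqref{h} after this change. Then $\alpha_{2n+1}=h'_n/h_n$ and $\alpha_{2n}=h_n/h'_{n-1}$. Cancelling common factors in these quotients gives the stated values.
\end{proof}

\begin{theorem}\label{cf2}
The moments $\mu_m=\Psi(\lambda'\lambda^{m+2})$ have the expansion \eqref{Sfrac} with, for $n\geq1$,
\begin{align*}
\alpha_{2n-1}&=-\frac{[n]\,[n+1]^2}{[2n+1]\,[2n+2]}\cdot\frac{\theta_n}{\theta_{n-1}},\\
\alpha_{2n}&=\frac{[n+1]^2\,[n+2]\,(q^{n+1}-t)(1-q^{n+1}t)}{[2n+2]\,[2n+3]}\cdot\frac{\theta_{n-1}}{\theta_n}.
\end{align*}
\end{theorem}
\begin{proof}
Here $W=X^2$, and $\delta'_n=(-1)^nP_n(0)\,\delta_n$ by Theorem \ref{next}. This is non-zero, because $\theta_n$ is non-zero at $t=0$. Therefore
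\[
\alpha_{2n-1}=-\frac{P_n(0)}{P_{n-1}(0)},\qquad
\alpha_{2n}=-\frac{h_n}{h_{n-1}}\cdot\frac{P_{n-1}(0)}{P_n(0)}.
\]
Formula \eqref{h} gives
\[
\frac{h_n}{h_{n-1}}=-\frac{[n]\,[n+1]^4\,[n+2]\,(q^{n+1}-t)(1-q^{n+1}t)}{[2n+1]\,[2n+2]^2\,[2n+3]},
\]
and the result follows from \eqref{closed}.
\end{proof}

The four Stieltjes continued fractions of \cite[Section 5]{CZ} are the case $t=0$. Three of them come from Theorem \ref{cf1}, with $a=b=0$ and either $d=0$, or $d=1$ and $z=0$. The fourth comes from Theorem \ref{cf2}.

\end{document}
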